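\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\La}{\Lambda}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title[Plasmas with a bounded distribution function]{Motion of a collisionless plasma with a bounded distribution function: uniqueness of weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the relativistic Vlasov--Maxwell system in three dimensions. The initial distribution function is only bounded and integrable, with bounded momenta, and the initial field is in $H^1$. These data have a solution with bounded momenta for a positive time. We prove that, for as long as its momenta stay bounded, it is the only weak solution in the sense of DiPerna and Lions. Furthermore the field depends on the data in an almost Lipschitz way, although the force on the particles need not even be bounded.
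\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper carries a method of Disconzi and Ebin \cite{DE} from gas dynamics to plasma physics, and uses it to prove a uniqueness theorem for the relativistic Vlasov--Maxwell system. DiPerna and Lions \cite{DL1} constructed global weak solutions of that system in 1989 and left open whether they are determined by their data. For the Vlasov--Poisson system, Robert \cite{Ro} and Loeper \cite{Lo} showed that uniqueness holds when the distribution function and the velocities are bounded. This is the kinetic counterpart of Yudovich's theorem on bounded vorticity \cite{Yu}. We prove the corresponding statement for the full Maxwell equations, and we require bounded momenta of only one of the two solutions being compared.

In \cite{DE} the density of a gas is found to be one derivative smoother than its velocity. The reason is that it solves a wave equation, in which derivatives in space can be exchanged for derivatives along particle paths. The derivative gained in Eulerian coordinates is then spent in Lagrangian coordinates. It allows the acoustic parts of two motions to be compared in a norm which is one derivative weaker, and this suffices to control the variation of the paths.

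A plasma has the same structure, with light in place of sound, and we make the exchange three times. The first time it shows that the field is in $H^1$ although the current has no derivatives. The second time it removes the gradient of the radiation field from the equation for the variation of a path. The third time it bounds the difference of two fields in $L^2$ by the displacement of the particles. Particles of the competing solution which become very fast escape this argument, and we control them by their energy.

Finally (section \ref{dependence}) we show that the solution depends continuously on the data in $L^1\times H^1$.

Throughout the paper $z=(x,p)\in\RR^3\times\RR^3$ is a position and a momentum, and
\[
p^0=\sqrt{1+|p|^2},\qquad v=v(p)=p/p^0 .
\]
The distribution function is $f(t,x,p)$ and the electromagnetic field is $F(t,x)=(E,B)$. We write $U^E$ for the electric part of any such pair $U$. The norm of $L^r(\RR^3)$ or $L^r(\RR^6)$ is $\|\cdot\|_r$, the pairing of $L^2(\RR^3)$ is $\langle\cdot,\cdot\rangle$, and repeated indices are summed. Fields will be estimated in Eulerian coordinates. Particles will be compared in Lagrangian coordinates, and a dot will denote the derivative along a path.

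\section{Equations of Plasma Motion}\label{equations}

We consider one species of particles, and take their charge, their mass and the speed of light to be $1$. Put
\[
L[F]=E+v\times B,\quad MF=(\curl B,-\curl E),\quad
\rho=\int f\,dp,\quad j=\int vf\,dp .
\]
The equations of motion are
\begin{subequations}\label{VM}
\begin{align}
&\partial_tf+v\cdot\nabla_xf+\dive_p(L[F]f)=0,\label{vlasov}\\
&\partial_tF=MF-(j,0),\label{maxwell}\\
&\dive E=\rho,\qquad \dive B=0.\label{gauss}
\end{align}
\end{subequations}
Since $v=\nabla_pp^0$, the vector field $(v,L[F])$ on $\RR^6$ is divergence free. The operator $M$ is skew-adjoint and $e^{tM}$ is unitary on each $H^s$. We call a pair $(E,B)$ \emph{solenoidal} if $\dive E=\dive B=0$. On such pairs $M^2=\Delta$.

We shall split $F$ into a part attached to the particles and a part which radiates. Let $k(x,p)$ be the field of a unit charge at the origin which moves with constant momentum $p$. Its Fourier transform in $x$ is
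\[
\hat k(\xi,p)=\frac{i\,\big((v\cdot\xi)v-\xi,\ \xi\times v\big)}{|\xi|^2-(v\cdot\xi)^2}.
\]
A direct computation shows that the electric and magnetic parts of $k$ have divergence $\delta_0$ and $0$, and that
\begin{equation}\label{k_eq}
(M+v\cdot\nabla_x)k=(v,0)\,\delta_0 .
\end{equation}
Because $|v|<1$, the symbol $\hat k$ is smooth for $\xi\neq0$. It is homogeneous of degree $-1$. Hence $k$ and its $p$-derivatives are homogeneous of degree $-2$ in $x$ and smooth for $x\ne0$, uniformly for bounded $p$.

For a function $g(x,p)$ and a vector field $G(x,p)$ which vanish for $|p|>\varrho$, define
\[
\K g=\int k*_xg\,dp,\qquad
\K'G=\int\partial_{p_l}k*_xG_l\,dp=-\K(\dive_pG).
\]
With $C$ depending only on $\varrho$ we have
\begin{equation}\label{K_bounds}
\begin{gathered}
\|\nabla\K g\|_2+\|\K g\|_6\le C\|g\|_2,\qquad
\|\K g\|_2\le C\|g\|_{6/5},\\
\|\K g\|_\infty\le C(\|g\|_2+\|g\|_6).
\end{gathered}
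\end{equation}
The first line follows from Plancherel's theorem and Sobolev's inequality, and the second from $|x|^{-2}\in L^{6/5}+L^2$. Only the homogeneity and smoothness of the kernel are used, so the same bounds hold for $\K'$.

If $g$ also depends on $t$, then \eqref{k_eq} gives
\begin{equation}\label{exchange}
(\partial_t-M)\K g=\K(\partial_tg+v\cdot\nabla_xg)-\Big(\int vg\,dp,\ 0\Big).
\end{equation}
We shall apply this identity when $g$ and $\partial_tg+v\cdot\nabla_xg$ are sums of $L^2$ functions and their derivatives in $x$ and $p$. It is then to be read after a Fourier transform in $x$. There is no difficulty at $\xi=0$, since $|\xi|^{-1}$ is locally square integrable.

\section{Weak Solutions, Main Theorems, and discussion}

\subsection{Main results}

\begin{defi}
A \emph{weak solution} on $[0,T]$ is a distributional solution of \eqref{VM} with the following properties. The function $f$ is non-negative and bounded, $t\mapsto f(t)$ is weak-$*$ continuous in $L^\infty$, $t\mapsto F(t)$ is weakly continuous in $L^2$, and
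\begin{equation}\label{energy}
\mathcal H(t):=\int p^0f(t)\,dz+\tfrac12\|F(t)\|_2^2\le\mathcal H(0)<\infty
\qquad(0\le t\le T).
\end{equation}
It has \emph{bounded momenta} if, for some $R$, $f(t,x,p)=0$ whenever $|p|>R$ and $0\le t\le T$.
\end{defi}

Weak solutions exist for all time if the data have finite energy, satisfy \eqref{gauss}, and have $0\le f_0\in L^\infty$ (see \cite{DL1,Re}).

We record some consequences of the definition. If $0\le g(p)\le A$, splitting the integrals at $|p|=n$ and optimizing in $n$ gives
\begin{equation}\label{moments}
\int g\,dp\le C_A\Big(\int p^0g\,dp\Big)^{3/4},\qquad
\int \frac g{p^0}\,dp\le C_A\Big(\int p^0g\,dp\Big)^{1/2}.
\end{equation}
So for any weak solution $j$ is bounded in $L^1\cap L^{4/3}$, and
\begin{equation}\label{growth}
\sup_t\int\frac{|v|+|L[F]|}{1+|z|}\,f\,dz<\infty .
\end{equation}
Let $e(p)$ be smooth, radial, and constant for large $|p|$. Test \eqref{vlasov} with $e(p)$ times a cutoff in $z/n$, and use \eqref{growth} to let $n\to\infty$. This gives
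\begin{equation}\label{slow_energy}
\int ef\,dz\,\Big|_0^t=\int_0^t\!\!\int (E\cdot\nabla_pe)f\,dz\,ds .
\end{equation}
In particular $\|f(t)\|_1$ is constant.

We call the data $(f_0,F_0)$ \emph{admissible} if they satisfy \eqref{gauss} and

\smallskip
1) $0\le f_0\in L^1\cap L^\infty$, and $f_0=0$ for $|p|>R$, for some $R$;

2) $F_0\in H^1(\RR^3)$.

\begin{theorem}\label{existence}
Admissible data have a weak solution on an interval $[0,T_0]$ with $f=0$ for $|p|>R+2$. Here $T_0>0$ depends only on $R$ and on a bound for $\|f_0\|_1+\|f_0\|_\infty+\|F_0\|_{H^1}$.

Furthermore, every weak solution on an interval $[0,T]$ with admissible data and bounded momenta satisfies $F\in C([0,T];H^1)$ and $f\in C([0,T];L^r)$ for $1\le r<\infty$, and all the norms $\|f(t)\|_r$ are constant.
\end{theorem}

Theorem \ref{existence} is essentially known (see section \ref{review}). The next theorem is our main result.

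\begin{theorem}\label{uniqueness}
Let $(\bar f,\bar F)$ be a weak solution on $[0,T]$ with $\bar F(0)\in H^1$ and $\bar f=0$ for $|p|>R$. Let $(f,F)$ be any weak solution on $[0,T]$ such that $f(0)=0$ for $|p|>R$, and put
\[
\delta=\|f(0)-\bar f(0)\|_2+\|F(0)-\bar F(0)\|_2 .
\]

1) If $\delta=0$, then $(f,F)=(\bar f,\bar F)$ on $[0,T]$.

2) If $0<\delta\le\frac12$, then
\begin{equation}\label{modulus}
\sup_{0\le t\le T}\|F(t)-\bar F(t)\|_2\le C\,\delta\,\exp\big(C\sqrt{\log(1/\delta)}\big).
\end{equation}
The constant depends only on $T$, $R$, and bounds for $\|\bar F(0)\|_{H^1}$, $\sup f$, $\sup\bar f$ and the two initial energies.
\end{theorem}

\begin{coro}\label{maximal}
For admissible data there are $T^*\in(0,\infty]$ and a weak solution on $[0,T^*)$ which has bounded momenta on each compact subinterval. Every weak solution with the same data coincides with it for $t<T^*$. If $T^*<\infty$, the momenta are unbounded on $[0,T^*)$.
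\end{coro}

\begin{rema}
One cannot work in a smoother space $H^s$, $s>1$, because \eqref{gauss} would then force $\rho\in H^{s-1}$. The data may be, for instance, the characteristic function of any bounded measurable set in $\RR^6$ together with its electrostatic field. We do not prove that $T^*=\infty$, and we do not decide uniqueness for data which only have finite energy.
\end{rema}

\subsection{Discussion and brief review of the literature}\label{review}

The classical uniqueness theorem is that of Glassey and Strauss \cite{GS}. Its setting is as follows:

\smallskip
(a) $f_0$ is $C^1$;

(b) $F_0$ is $C^2$;

(c) both solutions are classical and have bounded momenta.

\smallskip
\noindent In Theorem \ref{uniqueness}:

\smallskip
(A) $f_0$ is bounded and measurable;

(B) $F_0$ is in $H^1$;

(C) one solution has bounded momenta, and the other is an arbitrary weak solution.

\smallskip
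\noindent Results with (A) are known for the Vlasov--Poisson system \cite{Ro,Lo} and for the Vlasov--Darwin system \cite{SA}. In both the field solves an elliptic equation. For the Vlasov--Maxwell system in three dimensions we know of no earlier uniqueness theorem with (A), even for short times and with both solutions having bounded momenta. The parallel question for viscous compressible fluids with merely bounded density is studied in \cite{DM,PV}.

Loeper's argument rests on two facts: the force is log-Lipschitz, and the $L^2$ norm of the field is controlled by the $\dot H^{-1}$ norm of its source. Both fail for Maxwell's equations. A discontinuous $f_0$ in general emits a rough wave at time zero, and the energy estimate for \eqref{maxwell} asks for the current in $L^2$. Lemma \ref{jacobi} replaces the first fact. The comparison field $U$ of section \ref{proofs} replaces the second.

The plan of the proof comes from \cite{DE}, and several tools come from elsewhere. That the field gains a derivative when the particles are slower than light goes back to \cite{GS}. For weak solutions it is due to Bouchut, Golse and Pallard \cite{BGP}. Integration of the field along time-like curves was used by Klainerman and Staffilani \cite{KS} and by Pallard \cite{Pa}. Cheverry and Ibrahim \cite{CI} bounded the life span of smooth solutions in terms of weak norms of the data. These works contain the substance of Theorem \ref{existence}.

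The logarithmic Strichartz estimate of Lemma \ref{waves}, and its use in a uniqueness proof, are due to Joly, M\'etivier and Rauch \cite{JMR}. The weight $\sqrt{\log}$ on positions is taken from work on the Vlasov--Poisson system by Lazarovici and Pickl \cite{LP} and Iacobelli \cite{Ia}. The modulus in \eqref{modulus} has the form found in \cite{Ia}. The use of \eqref{energy} in section \ref{proofs} is a relative energy argument.

\section{Estimates for $\bar F$ and its Characteristics}\label{estimates}

In this section $(\bar f,\bar F)$ is as in Theorem \ref{uniqueness}. The letter $C$ denotes constants which depend only on $T$, $R$, and bounds for $\|\bar f(0)\|_1$, $\sup\bar f$ and $\|\bar F(0)\|_{H^1}$. They never depend on the parameter $\La\ge4$ which we now introduce. Put
\[
u_\La=e^{\Delta/\La^2}u,\qquad \ell=\sqrt{\log\La}\ge1 .
\]
For a solenoidal $u\in C([0,T];H^1)$ let
\[
\|u\|_{\mathcal W}=\|u(0)\|_{H^1}+\int_0^T\|(\partial_t-M)u\|_{H^1}\,dt .
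\]
We begin with the extra derivative of the field.

\begin{lemma}\label{extra}
The field $W=\bar F-\K\bar f$ is solenoidal, belongs to $C([0,T];H^1)$, and satisfies
\begin{equation}\label{W_eq}
(\partial_t-M)W=S,\qquad S=-\K'(L[\bar F]\bar f).
\end{equation}
Moreover $\|W\|_{\mathcal W}\le C$, and for all $t\in[0,T]$
\begin{gather}
\|\bar F\|_{H^1}+\|\K\bar f\|_\infty\le C,\qquad
\|\nabla(\K\bar f)_\La\|_\infty\le C\ell^2,\label{coulomb}\\
\|\bar F-\bar F_\La\|_2\le C\La^{-1},\qquad
\|\bar F-\bar F_\La\|_4\le C\La^{-1/4}.\label{tails}
\end{gather}
\end{lemma}

\begin{proof}
The two parts of $\K\bar f$ have divergence $\bar\rho$ and $0$, so $W$ is solenoidal. Equation \eqref{W_eq} follows from \eqref{exchange}, \eqref{vlasov} and \eqref{maxwell}. By \eqref{K_bounds}, $\K\bar f$ is bounded in $H^1\cap L^\infty$, and
\[
\|S\|_{H^1}\le C\|\bar F\|_2\big(\|\bar f\|_\infty+\|\bar f\|_3\big)\le C .
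\]
Duhamel's formula now gives $W\in C([0,T];H^1)$ and the bounds for $\|W\|_{\mathcal W}$ and $\|\bar F\|_{H^1}$. The latter implies \eqref{tails}, by interpolation between $L^2$ and $L^6$.

By homogeneity, $|\nabla_xk_\La|\le C(|x|+\La^{-1})^{-3}$. Integrating separately over $|x|<1$ and $|x|>1$ we get
\[
\|\nabla(\K\bar f)_\La\|_\infty\le C\|\bar f\|_\infty\log\La+C\|\bar f\|_1 .\qedhere
\]
\end{proof}

We write $L_\La=L[\bar F_\La]$. The vector field $(v,L_\La)$ is divergence free, continuous in $t$, and smooth in $z$ with bounded derivatives. Its integral curves will be called \emph{characteristics}. Next we show that momenta change by at most a fixed factor along them, even under a small additional force.

\begin{lemma}\label{momenta}
There is $C_1\ge1$, independent of $\La$, with the following property. Let $(X,P)$ be absolutely continuous on a closed interval $I\subset[0,T]$, with
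\[
\dot X=v(P),\qquad \dot P=L_\La(t,X,P)+\phi(t),\qquad \int_I|\phi|\,dt\le1 .
\]
Then $\max_I(1+|P|)\le C_1\min_I(1+|P|)$.
\end{lemma}

\begin{proof}
Let $J\subset I$ be a closed interval and let $\varrho=\max_J(1+|P|)$. On $J$ we have $1-|\dot X|\ge1/(2\varrho^2)$. Apply Lemma \ref{waves}(ii) to $W$, with $X$ extended by constants outside $J$, and use $\|\K\bar f\|_\infty\le C$. We obtain
\begin{equation}\label{impulse}
\int_J|L_\La(t,X,P)|\,dt\le C_0\,\varrho\,|J|^{1/2}.
\end{equation}
Only $\dot X=v(P)$ was used here. If $|J|\le\tau:=(2C_0)^{-2}$, it follows that
\[
\varrho\le\min_J(1+|P|)+\varrho/2+1,
\]
and so $\varrho\le4\min_J(1+|P|)$. We may take $C_1=4^{\lceil T/\tau\rceil}$.
\end{proof}

We fix two radii,
\[
R_1=C_1(R+1),\qquad R_2=C_1(R_1+2).
\]
A characteristic which meets $\{|p|\le R_1+1\}$ stays in $\{|p|\le R_2\}$ on all of $[0,T]$.

Now consider the variation $(Y,Q)$ of a characteristic caused by a force $g(t)$:
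\begin{equation}\label{variation}
\dot Y=(Q\cdot\nabla_p)v,\qquad
\dot Q=(Y\cdot\nabla_x)L_\La+(Q\cdot\nabla_p)L_\La+g .
\end{equation}
The coefficient $\nabla_xL_\La$ can be as large as a power of $\La$. The next lemma shows that its large part is a derivative along the path, and can be absorbed into $Q$.

\begin{lemma}\label{jacobi}
There are a matrix $\Phi(t,x,p)$ and a bounded function $a(t)\ge1$, both depending on $\La$, such that
\begin{equation}\label{a_bound}
\|\bar F_\La(t)\|_\infty+\sup_{x,\,|p|\le R_2}|\Phi(t,x,p)|\le a(t),\qquad
\int_0^Ta^2\,dt\le C\ell^2,
\end{equation}
and such that the following holds. Let $(Y,Q)$ solve \eqref{variation} along a characteristic with $|P|\le R_2$, and put
\[
\gamma=\ell|Y|+|Q-\Phi Y|,\qquad \omega=\ell+a^2/\ell .
\]
Then $\dot\gamma\le C\omega\gamma+|g|$ for almost every $t$.
\end{lemma}

\begin{proof}
For $|p|\le R_2$ define the Fourier multipliers
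\[
A_i(p)=\partial_i\,(M-v\cdot\nabla_x)\big(\Delta-(v\cdot\nabla_x)^2\big)^{-1},\qquad i=1,2,3 .
\]
Their symbols are homogeneous of degree $0$, and smooth in $p$ and in $\xi\ne0$. The operators $\partial_p^\alpha A_i$ are bounded on $H^1$, commute with $M$, and preserve solenoidal pairs. On solenoidal pairs $(M+v\cdot\nabla_x)A_i=\partial_i$, because $M^2=\Delta$ there. So by \eqref{W_eq}
\[
(\partial_t+v\cdot\nabla_x)A_iW_\La=\partial_iW_\La+A_iS_\La .
\]
Let $\Phi$ be the matrix with columns $\Phi_i=L[A_i(p)W_\La]$. Along a characteristic,
\begin{equation}\label{Phi_dot}
\dot\Phi_i=L[\partial_iW_\La]+L[A_iS_\La]+(L_\La\cdot\nabla_p)\Phi_i .
\end{equation}
The kernel of $A_i\K'$ has the same homogeneity and smoothness as $k$. Hence \eqref{K_bounds} and \eqref{coulomb} give
\begin{equation}\label{AS}
\|A_iS_\La\|_\infty\le C\big(\|\bar F\|_2+\|\bar F\|_6\big)\le C .
\end{equation}

Define
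\[
a(t)=1+\|\bar F_\La(t)\|_\infty+\sup_{x,\,|p|\le R_2}\big(|\Phi|+|\nabla_p\Phi|\big).
\]
By \eqref{coulomb} and Sobolev's inequality in the variable $p$,
\[
a^2\le C+C\|W_\La\|_\infty^2+C\sum_{i,\,|\alpha|\le3}\ \int_{|p|\le R_2}\|(\partial_p^\alpha A_i)W_\La\|_{L^\infty_x}^2\,dp .
\]
Since $\|(\partial_p^\alpha A_i)W\|_{\mathcal W}\le C$, Lemma \ref{waves}(i) gives \eqref{a_bound}.

Put $\tilde Q=Q-\Phi Y$. We have $\partial_iL_\La=L[\partial_i(\K\bar f)_\La]+L[\partial_iW_\La]$. When \eqref{variation} and \eqref{Phi_dot} are combined the terms $Y_iL[\partial_iW_\La]$ cancel, and there remains
\begin{align*}
\dot{\tilde Q}={}&Y_i\Big(L[\partial_i(\K\bar f)_\La]-L[A_iS_\La]-(L_\La\cdot\nabla_p)\Phi_i\Big)\\
&+(Q\cdot\nabla_p)L_\La-\Phi\dot Y+g .
\end{align*}
Now $|\dot Y|\le|Q|\le|\tilde Q|+a|Y|$ and $|L_\La|+|\nabla_pL_\La|\le Ca$. With \eqref{coulomb} and \eqref{AS} we find
\[
|\dot{\tilde Q}|\le C(\ell^2+a^2)|Y|+Ca|\tilde Q|+|g| .
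\]
Therefore $\dot\gamma\le C(\ell+a+a^2/\ell)\gamma+|g|$. Since $2a\le\omega$, the lemma follows.
\end{proof}

From the definitions of $\omega$ and $\gamma$ we also have
\begin{equation}\label{omega}
\int_0^T\omega\,dt\le C\ell,\qquad |Y|\le\gamma,\qquad
|Q|+a|Y|\le\Big(1+\frac{2a}\ell\Big)\gamma\le3\,\omega^{1/2}\gamma .
\end{equation}
Thus $\gamma$ is amplified by at most $e^{C\ell}$, which is smaller than any positive power of $\La$ when $\La$ is large.

\section{Proofs of Main Theorems}\label{proofs}

We begin with Theorem \ref{uniqueness}. Constants may now depend on all the quantities listed there, but still not on $\La$. Put
\[
D(t)=\|F(t)-\bar F(t)\|_2^2 .
\]

\subsection*{Step 1. The displacement of the particles}
From \eqref{vlasov},
\begin{gather*}
(\partial_t+v\cdot\nabla_x+L_\La\cdot\nabla_p)(f-\bar f)=-\dive_pg,\\
g=L[F-\bar F_\La]f-L[\bar F-\bar F_\La]\bar f .
\end{gather*}
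As $f$ and $\bar f$ are bounded, \eqref{tails} gives
\begin{equation}\label{g_bound}
\int_{|p|\le R_2}|g|^2\,dz\le C(D+\La^{-2}).
\end{equation}
The integral over $\{|p|\le\varrho\}$ is bounded in $t$ for every other $\varrho$ as well.

Let $Z_{t,s}$ be the flow of $(v,L_\La)$ from time $s$ to time $t$. It preserves volume. Define $h(t)=(f(0)-\bar f(0))\circ Z_{0,t}$ and
\[
(Y,Q)(t)=\int_0^t\big((g(s)\cdot\nabla_p)Z_{t,s}\big)\circ Z_{s,t}\,ds .
\]
By variation of constants, $(Y,Q)$ solves \eqref{variation} with zero initial value along almost every characteristic. For $\varphi\in C_c^\infty(\RR^6)$, test the equation for $f-\bar f$ with $(s,z)\mapsto\varphi(Z_{t,s}(z))$ and change variables. This gives
\[
\int(f-\bar f)(t)\,\varphi\,dz=\int\big(h\varphi+Y\cdot\nabla_x\varphi+Q\cdot\nabla_p\varphi\big)dz ,
\]
that is,
\begin{equation}\label{displacement}
f-\bar f=h-\dive_xY-\dive_pQ,\qquad \|h\|_2\le\delta .
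\end{equation}

Let $\Omega_t$ be the set of points occupied at time $t$ by those characteristics which have $|P|\le R_2$ on all of $[0,T]$. The flow carries these sets onto one another, and
\[
\{|p|\le R_1+1\}\subset\Omega_t\subset\{|p|\le R_2\}.
\]
Let $\Gamma(t)=\|\gamma(t)\|_{L^2(\Omega_t)}$, with $\gamma$ as in Lemma \ref{jacobi}. For fixed $\La$ this is a bounded function of $t$. The lemma gives $(\gamma^2)^{\textstyle\cdot}\le C\omega\gamma^2+|g|^2$. Integrating over the characteristics and using \eqref{g_bound}, we obtain
\begin{equation}\label{Gamma}
\Gamma(t)^2\le C\int_0^t\big(\omega\Gamma^2+D+\La^{-2}\big)ds .
\end{equation}

\subsection*{Step 2. The number of fast particles}
Let $m(t)=\int_{|p|\ge R_1}f(t)\,dz$. We claim that
\begin{equation}\label{mass}
m(t)\le C\int_0^t(D+\La^{-2})\,ds .
\end{equation}
By \eqref{growth} the superposition principle (Theorem \ref{superposition}) applies to $f$. It gives a measure $\eta$ on integral curves $(X,P)$ of $(v,L[F])$ whose marginal at time $t$ is $f(t)\,dz$. Almost every curve starts in $\{|p|\le R\}$. It solves the equations of Lemma \ref{momenta} with $\phi(s)=L[F-\bar F_\La](s,X,P)$.

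Suppose that $|P(t)|\ge R_1$, and let $\tau\le t$ be the first time at which $|P|=R_1$. Lemma \ref{momenta} shows that $\int_0^\tau|\phi|\,ds>1$. By the Cauchy--Schwarz inequality,
\[
1\le T\int_0^t|\phi(s)|^2\,\mathbf 1_{\{|P(s)|\le R_1\}}\,ds .
\]
Integrating over these curves with respect to $\eta$ we get
\[
m(t)\le T\int_0^t\!\!\int_{|p|\le R_1}|L[F-\bar F_\La]|^2f\,dz\,ds,
\]
and \eqref{mass} follows from \eqref{tails}.

\subsection*{Step 3. A comparison field}
Fix a smooth radial function $\chi(p)$ with $0\le\chi\le1$, equal to $1$ for $|p|\le R_1$ and to $0$ for $|p|\ge R_1+1$. Write
\[
j=j_1+j_2,\qquad j_1=\int\chi vf\,dp .
\]
By \eqref{displacement}, $j_1-\bar j$ contains the term $\dive_xY$, which we do not control in $L^2$. We remove it by adding to $\bar F$ the field of the dipoles $Y$:
\[
U=\bar F+\Pi,\qquad \Pi=-\K(\chi\dive_xY)=-\partial_i\K(\chi Y_i).
\]
Then $U(0)=\bar F(0)$, and $\|\Pi\|_2\le C\Gamma$ by \eqref{K_bounds}. Thus
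\begin{equation}\label{D}
D\le2\|F-U\|_2^2+C\Gamma^2 .
\end{equation}

To find the equation for $U$, note that
\[
(\partial_t+v\cdot\nabla_x)(\chi Y_i)=\chi\dot Y_i+(L_\La\cdot\nabla\chi)Y_i-\dive_p(\chi Y_iL_\La).
\]
Also, since $\chi\bar f=\bar f$, \eqref{displacement} gives
\[
\int\chi v\dive_xY\,dp=\bar j-j_1+\int\big(\chi vh+(Q\cdot\nabla_p)(\chi v)\big)dp .
\]
Apply \eqref{exchange} to $-\chi\dive_xY$ and add equation \eqref{maxwell} for $\bar F$. The result is
\begin{equation}\label{U_eq}
(\partial_t-M)U=-(j_1,0)+r,
\end{equation}
where
\begin{align*}
r={}&-\partial_i\K\big(\chi\dot Y_i+(L_\La\cdot\nabla\chi)Y_i\big)-\partial_i\K'(\chi Y_iL_\La)\\
&+\Big(\int\big(\chi vh+(Q\cdot\nabla_p)(\chi v)\big)dp,\ 0\Big).
\end{align*}
The operators $\partial_i\K$ and $\partial_i\K'$ are bounded on $L^2$, and $|\dot Y|\le|Q|$. So by \eqref{omega}
\begin{equation}\label{r_bound}
\|r\|_2\le C\big(\omega^{1/2}\Gamma+\delta\big).
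\end{equation}

We need a second bound for $\Pi$. Eliminating $\dive_xY$ by \eqref{displacement} gives $\Pi=\Pi_1+\Pi_2$, with
\[
\Pi_1=\K\big(\chi(f-\bar f-h)\big),\qquad \Pi_2=-\K(Q\cdot\nabla\chi)-\K'(\chi Q).
\]
The functions $f$, $\bar f$ and $h$ are bounded in $L^1\cap L^\infty$. Hence \eqref{K_bounds} gives
\begin{equation}\label{Pi_bound}
\|\Pi_1\|_\infty+\|\Pi_1\|_6\le C,\qquad \|\Pi_2\|_6\le C\omega^{1/2}\Gamma .
\end{equation}

\subsection*{Step 4. The relative energy}
Let $e_2(p)$ be the radial function with $e_2(0)=0$ and $\nabla e_2=(1-\chi)v$, and let $e_1=p^0-e_2$. Then $e_2\ge0$ and $e_2f(0)=0$. Also $\nabla e_1=\chi v$, so $e_1$ is constant for large $|p|$. Subtracting \eqref{slow_energy} for $e_1$ from \eqref{energy} we get
\begin{equation}\label{en1}
\Big[\tfrac12\|F\|_2^2+\int e_2f\,dz\Big]_0^t\le-\int_0^t\langle j_1,E\rangle\,ds .
\end{equation}
From \eqref{maxwell}, \eqref{U_eq} and the skew-adjointness of $M$,
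\begin{align}
\big[\langle F,U\rangle\big]_0^t&=\int_0^t\big(-\langle j,U^E\rangle-\langle j_1,E\rangle+\langle F,r\rangle\big)ds,\label{en2}\\
\big[\tfrac12\|U\|_2^2\big]_0^t&=\int_0^t\big(-\langle j_1,U^E\rangle+\langle U,r\rangle\big)ds .\label{en3}
\end{align}
To justify these identities, mollify $F$ and $U$ in $x$, which makes them Lipschitz curves in $L^2$. The mollification can then be removed. Indeed, for fixed $\La$ and uniformly in time, $U$ is bounded in $L^2\cap L^6$, $j$ is bounded in $L^{6/5}$, and $F$, $j_1$, $r$ are bounded in $L^2$.

Adding \eqref{en1} and \eqref{en3} and subtracting \eqref{en2}, we obtain
\begin{equation}\label{relative}
\tfrac12\|(F-U)(t)\|_2^2+\int e_2f(t)\,dz\le\tfrac12\delta^2+\int_0^t\big(\langle j_2,U^E\rangle-\langle F-U,r\rangle\big)ds .
\end{equation}

It remains to estimate the work done on the fast particles. Let $N=\int_{|p|\ge R_1}p^0f\,dz$. Then $N\le\mathcal H(0)$, and since $e_1$ is bounded,
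\begin{equation}\label{N}
N\le\int e_2f\,dz+Cm .
\end{equation}
By \eqref{moments}, $\|j_2\|_q^q\le CN$ for $1\le q\le\frac43$. Write
\[
U=(\bar F_\La+\Pi_1)+(\bar F-\bar F_\La)+\Pi_2,
\]
and estimate the three terms in $L^\infty$, $L^4$ and $L^6$. By \eqref{a_bound}, \eqref{tails}, \eqref{Pi_bound} and Young's inequality,
\begin{equation}\label{work}
\begin{split}
|\langle j_2,U^E\rangle|&\le C\big(aN+N^{3/4}\La^{-1/4}+N^{5/6}\omega^{1/2}\Gamma\big)\\
&\le C\omega(N+\Gamma^2)+C\La^{-1}.
\end{split}
\end{equation}
In the last step we used $a\le\omega$ and $N^{5/6}\le CN^{1/2}$.

\subsection*{Step 5. Conclusion}
Let
\[
\mathcal E=\tfrac12\|F-U\|_2^2+\int e_2f\,dz+m+\Gamma^2 .
\]
This is a bounded function of $t$, and $D+N\le C\mathcal E$ by \eqref{D} and \eqref{N}. Add \eqref{Gamma}, \eqref{mass} and \eqref{relative}, and insert \eqref{r_bound} and \eqref{work}. We find
\[
\mathcal E(t)\le C(\delta^2+\La^{-1})+C\int_0^t\omega\,\mathcal E\,ds .
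\]
By Gronwall's inequality and \eqref{omega},
\begin{equation}\label{final}
\sup_{[0,T]}\big(D+N+\Gamma^2\big)\le C(\delta^2+\La^{-1})\,e^{C\sqrt{\log\La}}
\qquad\text{for every }\La\ge4 .
\end{equation}
If $0<\delta\le\frac12$, the choice $\La=\delta^{-2}$ gives \eqref{modulus}.

If $\delta=0$, we let $\La\to\infty$. The quantities $D$, $N$ and $R_1$ do not depend on $\La$. So $F=\bar F$, and $f=0=\bar f$ for $|p|\ge R_1$. Moreover $h=0$, and by \eqref{omega} and \eqref{final}
\[
\int_0^T\!\!\int_{|p|\le R_1+1}\big(|Y|^2+|Q|^2\big)\,dz\,dt\le C\ell\,\La^{-1}e^{C\ell}\longrightarrow0 .
\]
Then \eqref{displacement} shows that $f=\bar f$ for $|p|<R_1+1$ as well. This proves Theorem \ref{uniqueness}. \qed

\begin{proof}[Proof of Theorem \ref{existence}]
Take first any weak solution with admissible data and bounded momenta. By Lemma \ref{extra}, $F$ is bounded in $H^1$. The integral of $|F|/(1+|p|)$ over the set $\{|F|>1+|p|\}\subset\RR^6$ is at most $C\|F\|_3^3$. Hence Theorem \ref{transport} applies to $(v,L[F])$ and gives the statements about $f$. By \eqref{K_bounds}, $\K f$ is then continuous in $H^1$, and so is $F=\K f+W$.

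For existence choose $f_0^n\in C_c^\infty$, supported in $\{|p|\le R+1\}$, with $0\le f_0^n\le\|f_0\|_\infty$ and $f_0^n\to f_0$ in $L^1$. Put
\[
F_0^n=\K f_0^n+e^{\Delta/n}(F_0-\K f_0).
\]
These fields lie in every $H^s$, satisfy \eqref{gauss}, and converge to $F_0$ in $H^1$. Let $(f^n,F^n)$ be the classical solutions given by Theorem \ref{classical}.

Consider a time $t\le1$ up to which $f^n$ vanishes for $|p|>R+2$. On $[0,t]$, Lemma \ref{extra} and \eqref{impulse} hold with constants which, for large $n$, depend only on the quantities named in the theorem. Since $F^n$ is continuous we may let $\La\to\infty$ in \eqref{impulse}. So every particle path in the support of $f^n$ satisfies $|P(t)-P(0)|\le Ct^{1/2}$. Choose $T_0\le1$ with $CT_0^{1/2}\le\frac12$. By continuity and Theorem \ref{classical}, the solutions exist on $[0,T_0]$ and $f^n$ vanishes there for $|p|>R+2$.

On this interval $F^n$ is bounded in $H^1$ and $\partial_tF^n$ in $L^2$. By \eqref{vlasov}, the functions $t\mapsto\int f^n\varphi\,dz$ are equicontinuous for each $\varphi\in C_c^\infty$. Along a subsequence, therefore, $F^n$ converges in $C([0,T_0];L^2_{\rm loc})$ and $f^n(t)$ converges weak-$*$, uniformly in $t$. This is enough to pass to the limit in \eqref{VM}. The initial energies converge, so \eqref{energy} follows by lower semicontinuity.
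\end{proof}

\begin{proof}[Proof of Corollary \ref{maximal}]
Let $T^*$ be the supremum of the times $T$ such that a weak solution with bounded momenta exists on $[0,T]$. Then $T^*\ge T_0$. By Theorem \ref{uniqueness} these solutions agree with one another and with every other weak solution.

Suppose that $T^*<\infty$ and that the momenta are bounded on $[0,T^*)$. The norms $\|f(t)\|_1$ and $\|f(t)\|_\infty$ are constant, and Lemma \ref{extra} bounds $\|F(t)\|_{H^1}$ on $[0,T^*)$. Theorem \ref{existence}, applied at a time close to $T^*$, then continues the solution beyond $T^*$. This is a contradiction.
\end{proof}

\section{Continuous Dependence on Initial Conditions}\label{dependence}

Estimate \eqref{modulus} measures the field one derivative below the space in which it lives. We now recover that derivative, without a rate.

\begin{theorem}
Let $(f^n,F^n)$ and $(f,F)$ be weak solutions on $[0,T]$ with admissible data and a common bound on their momenta. Suppose that $f^n(0)$ is bounded in $L^\infty$, that $f^n(0)\to f(0)$ in $L^1$, and that $F^n(0)\to F(0)$ in $H^1$. Then $(f^n,F^n)\to(f,F)$ in $C([0,T];L^1\times H^1)$.
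\end{theorem}

For small $T$, Theorems \ref{existence} and \ref{uniqueness} show that it is enough to assume the common bound on the momenta at time zero.

\begin{proof}
By Theorem \ref{uniqueness}, $F^n\to F$ in $C([0,T];L^2)$. As in the proof of existence, every subsequence of $f^n$ has a further subsequence which converges weak-$*$, uniformly in $t$. Together with $F$, its limit is a weak solution with the data of $(f,F)$. By uniqueness the limit is $f$.

Thus $f^n(t_n)\rightharpoonup f(t)$ whenever $t_n\to t$. The $L^1$ and $L^2$ norms converge, because they are constant in time. So the convergence is strong in $L^2$, and by Scheff\'e's lemma it is strong in $L^1$. Hence $f^n\to f$ in $C([0,T];L^r)$ for $1\le r<\infty$, and $\K f^n\to\K f$ in $C([0,T];H^1)$.

Since $F$ is bounded in $L^6$,
\[
L[F^n]f^n-L[F]f=L[F^n-F]f^n+L[F](f^n-f)
\]
tends to zero in $L^2\cap L^{6/5}$, uniformly in $t$. By \eqref{K_bounds} the sources in \eqref{W_eq} converge in $H^1$. By Duhamel's formula, so do the fields $F^n-\K f^n$.
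\end{proof}

\appendix

\section{Wave estimates and some auxiliary results}

We first prove the two estimates for waves used in section \ref{estimates}. Their origins are given in section \ref{review}.

\begin{lemma}\label{waves}
Let $u\in C([0,T];H^1)$ be solenoidal, and let $\La\ge4$. There is a constant $C$, depending only on $T$, such that:

\smallskip
(i) $\displaystyle\int_0^T\|u_\La(t)\|_\infty^2\,dt\le C\log\La\,\|u\|_{\mathcal W}^2$;

\smallskip
(ii) $\displaystyle\int_0^T|u_\La(t,X(t))|^2\,dt\le\frac C{1-c}\,\|u\|_{\mathcal W}^2$ for every Lipschitz curve $X$ with $|\dot X|\le c<1$.
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality we may assume that $u=e^{tM}u(0)$. Each component $w$ of $u$ then solves the wave equation, with data satisfying $\|\nabla w_0\|_2+\|w_1\|_2\le C\|u(0)\|_{H^1}$.

(i) We have $w_\La=\mathcal T(|D|w_0,w_1)$, where
\[
\mathcal T(h_0,h_1)=e^{\Delta/\La^2}|D|^{-1}\big(\cos(t|D|)h_0+\sin(t|D|)h_1\big).
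\]
The operator $\mathcal T\mathcal T^*$ is convolution in $(t,x)$ with
\begin{align*}
\kappa(t,x)&=\frac1{2\pi^2}\int_0^\infty\frac{\sin(\lambda|x|)}{\lambda|x|}\cos(\lambda t)\,e^{-2\lambda^2/\La^2}\,d\lambda\\
&=\frac{c_0}{|x|}\int_{t-|x|}^{t+|x|}\La\, e^{-\La^2s^2/8}\,ds ,
\end{align*}
where $c_0$ is an absolute constant. Considering $|x|\ge|t|/2$ and $|x|<|t|/2$ separately, we see that $|\kappa|\le C\min(\La,|t|^{-1})$. The integral of this bound over $|t|\le T$ is at most $C\log\La$. By Young's inequality, $\mathcal T\mathcal T^*$ maps $L^2_tL^1_x$ to $L^2_tL^\infty_x$ with norm at most $C\log\La$. This proves (i).

(ii) Mollification does not increase the norms of the data, so we may suppose that $w$ is smooth and estimate $w$ itself. By Kirchhoff's formula,
\[
|w(t,X(t))|^2\le C\int_{S^2}\big(|w_0|^2+t^2|\nabla w_0|^2+t^2|w_1|^2\big)(X(t)+t\theta)\,d\theta .
\]
The map $(t,\theta)\mapsto y=X(t)+t\theta$ is injective for $t>0$. Indeed, $X(t)+t\theta=X(s)+s\theta'$ implies $|t-s|\le|X(t)-X(s)|\le c|t-s|$. Its Jacobian is $t^2(1+\dot X\cdot\theta)\ge(1-c)t^2$, and $|y-X(0)|\le2t$. Therefore
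\[
\int_0^T|w(t,X(t))|^2\,dt\le\frac C{1-c}\int\Big(\frac{|w_0|^2}{|y-X(0)|^2}+|\nabla w_0|^2+|w_1|^2\Big)dy ,
\]
and Hardy's inequality finishes the proof.
\end{proof}

The following three theorems were used without proof.

\begin{theorem}[Glassey--Strauss \cite{GS}; see also \cite{LS}]\label{classical}
Let $0\le f_0\in C_c^\infty(\RR^6)$ and $F_0\in\bigcap_sH^s$ satisfy \eqref{gauss}. Then \eqref{VM} has a $C^1$ solution on a maximal interval $[0,T_{\max})$. Its energy is conserved, $f(t)$ has compact support, and $f$ is constant along particle paths. If $T_{\max}<\infty$, the momenta are unbounded on $[0,T_{\max})$.
\end{theorem}

\begin{theorem}[DiPerna--Lions {\cite[Section II]{DL2}}]\label{transport}
Let $b\in L^1(0,T;W^{1,1}_{\rm loc}(\RR^n))$ be divergence free, with $|b|/(1+|z|)\in L^1(0,T;L^1)+L^1(0,T;L^\infty)$. Let $f\in L^\infty(0,T;L^1\cap L^\infty)$ be a weak-$*$ continuous solution of $\partial_tf+\dive(bf)=0$. Then $f\in C([0,T];L^r)$ for $1\le r<\infty$, and $\|f(t)\|_r$ is constant for $1\le r\le\infty$.
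\end{theorem}

\begin{theorem}[Ambrosio's superposition principle {\cite[Section 3]{AC}}]\label{superposition}
Let $\mu_t$, $0\le t\le T$, be a weakly continuous family of positive measures on $\RR^n$ of equal finite mass. Suppose that $\partial_t\mu+\dive(b\mu)=0$ for a Borel vector field $b$ with
\[
\int_0^T\!\!\int\frac{|b|}{1+|z|}\,d\mu_t\,dt<\infty .
\]
Then there is a positive measure on $C([0,T];\RR^n)$, concentrated on absolutely continuous integral curves of $b$, whose marginal at each time $t$ is $\mu_t$.
\end{theorem}

\end{document}
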